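\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\HFI}{\widehat{\mathit{HFI}}}
\newcommand{\HFS}{\widehat{\mathit{HFS}}}
\newcommand{\HS}{\widetilde{\mathit{HS}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
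\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}
\newcommand{\Kh}{\widetilde{\mathit{Kh}}}
\newcommand{\BN}{\widetilde{\mathit{BN}}{}}
\newcommand{\CBN}{\widetilde{\mathit{CBN}}{}}
\newcommand{\bs}{\mathbin{\natural}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}

\title[Bar-Natan homology and second-order involutive Floer homology]{Bar-Natan homology and a second-order refinement of involutive Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi, Truong, and Zhang constructed a spectral sequence from reduced Bar-Natan homology over $\F[Q]/(Q^2)$ to the involutive Heegaard Floer homology of the branched double cover. We strengthen their theorem by replacing $Q^2$ with $Q^3$. The limit is a new invariant of closed three-manifolds, which records a preferred homotopy $\iota^2\simeq\mathrm{id}$. The result is a Heegaard Floer counterpart of a conjecture of Lin on $\mathrm{Pin}(2)$-monopole Floer homology. For the torus knot $T_{3,7}$, the filtered complex admits no further lift to $\F[Q]/(Q^4)$.
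\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology is the second page of several spectral sequences that end in Floer homology. The model for these is due to Ozsv\'ath and Szab\'o \cite{OS}. It runs from the reduced Khovanov homology of the mirror $\overline L$ of a link $L\subset S^3$ to $\HF(\Sigma(L))$, where $\Sigma(L)$ is the branched double cover and the coefficients are $\F=\Z/2$. Bloom \cite{Blo} and Kronheimer and Mrowka \cite{KM} found counterparts in monopole and instanton theory.

The Floer homology of a three-manifold also has a conjugation symmetry. In Seiberg--Witten theory it is part of an action of $\mathrm{Pin}(2)$ \cite{Man}. In Heegaard Floer theory it is a chain map $\iota$ with $\iota^2\simeq\mathrm{id}$, and Hendricks and Manolescu \cite{HM} define $\HFI$ by the differential $\partial+Q(1+\iota)$ over $\F[Q]/(Q^2)$. Lin \cite{Lin} discovered that conjugation corresponds to Bar-Natan's deformation \cite{BN} of Khovanov homology. Write $\BN^m$ for reduced Bar-Natan homology over $\F[Q]/(Q^m)$. Lin constructed a spectral sequence from $\BN^2(\overline L)$ to the involutive monopole Floer homology of $\Sigma(L)$, and Alishahi, Truong, and Zhang \cite{ATZ} constructed one from $\BN^2(\overline L)$ to $\HFI(\Sigma(L))$.

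Lin conjectured that there is one more step: a spectral sequence from $\BN^3(\overline L)$ to the $\mathrm{Pin}(2)$-monopole Floer group $\HS(\Sigma(L))$ \cite[Conjecture 1]{Lin}. As far as we know, nothing beyond $Q^2=0$ has been proved in either theory. The difficulty Lin identified is that consecutive maps in the surgery triangle can compose to a nonzero multiple of $Q^2$; see also \cite{LinTri}. In Heegaard Floer theory there is a second difficulty: a $\mathrm{Pin}(2)$-equivariant structure is only conjectural \cite{HHSZ}, so the limit must first be defined. We address both problems. Put $R=\F[Q]/(Q^3)$.

\begin{theorem}\label{thm:invariant}
The construction of \S\ref{sec:invariant} assigns to each closed, connected, oriented three-manifold $Y$ an $R$-module $\HFS(Y)$, well defined up to isomorphism. It is the homology of a complex
\[
\bigl(\CF(Y)\otimes R,\ \partial+Q(1+\iota)+Q^2H\bigr),
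\]
in which $\iota$ represents the conjugation involution and $H$ is a homotopy from $\iota^2$ to the identity.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every link $L\subset S^3$ there is a spectral sequence of $\F[Q]/(Q^3)$-modules with $E^2\cong\BN^3(\overline L)$ that converges to $\HFS(\Sigma(L))$.

More precisely, let $D$ be a connected diagram of $L$ with at least one crossing. Then $\CBN^3(\overline D)$ carries an $R$-linear differential
\[
d=d_{BN}+d_2+d_3+\cdots,
\]
where $d_k$ raises the homological grading by $k$, whose homology is $\HFS(\Sigma(L))$. The reductions of $d$ modulo $Q^2$ and modulo $Q$ have homology $\HFI(\Sigma(L))$ and $\HF(\Sigma(L))$.
\end{theorem}

Reduction modulo $Q^2$ gives the main theorem of \cite{ATZ}, which we do not use in the proof. The next result shows that the exponent $3$ cannot be increased, and that the term $Q^2H$ matters.

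\begin{theorem}\label{thm:sharp}
Let $\overline D$ be the closure of the braid $(\sigma_1\sigma_2)^7$, so that $\overline L=T_{3,7}$. No $\F[Q]/(Q^4)$-linear differential $d_{BN}+d_2'+d_3'+\cdots$ on $\CBN^4(\overline D)$ agrees with $d$ modulo $Q^2$. Moreover $\dim\HFS(\Sigma(L))=3$, whereas $\HF(\Sigma(L))\otimes R$ with the differential $Q(1+\iota)$ has homology of dimension $5$.
\end{theorem}

The value $3$ is the one predicted by gauge theory: the $\mathrm{Pin}(2)$-equivariant Floer homology of $\Sigma(2,3,7)$ consists of three $V$-towers \cite{Man}, and $\HS$ is defined by the cone of $V$. We do not prove that $\HFS\cong\HS$ in general, so Lin's conjecture in its monopole form is not settled here. We also make no claim about the invariance of the intermediate pages.

The proof uses bordered Floer homology. Hendricks and Lipshitz \cite{HL} express $\iota$ through the Auroux--Zarev bimodule, whose square is the boundary Dehn twist. We trivialize this twist on handlebodies by a bypass map \cite{EVZ}, and this produces $H$. As in \cite{Kho,HL}, the required compatibilities follow from the uniqueness of graded equivalences. As in \cite{LOT5,ATZ}, the cube of resolutions comes from the bordered surgery triangle. Each crossing may contribute an error at order $Q^2$, but the errors add up to the action of a class in $H_1(\Sigma(L);\F)$, and this class vanishes.

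\subsection{Organization}
Section \ref{sec:background} states the results that we quote and draws three consequences for handlebodies. Section \ref{sec:invariant} constructs $\HFS$. Section \ref{sec:computation} derives Bar-Natan's relation $x^2=Qx$ from a calculation in genus one. Section \ref{sec:ss} proves Theorem \ref{thm:main}. Section \ref{sec:examples} treats thin knots and proves Theorem \ref{thm:sharp}.

\section{Background}\label{sec:background}

\subsection{Bar-Natan homology}
To a complete resolution of a diagram assign the ring
\[
\F[Q,X_c]/(Q^m,\ X_c^2+QX_c),
\]
with one variable $X_c$ for each circle $c$. A merge map identifies two variables. A split map is multiplication by $X_a+X_b+Q$, where $a$ and $b$ are the new circles. The reduced complex $\CBN^m$ consists of the multiples of $X_p$, where $p$ is the circle through a base point. The homological and quantum gradings are $h$ and $q$, and $Q$ has $q$-degree $-2$. For $m=1$ the homology is $\Kh$.

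\subsection{Bordered Heegaard Floer homology}
Our general references are \cite{LOT1,LOT2}. Let $F_g$ be the surface of the split pointed matched circle of genus $g\ge1$, and let $\cA_g$ be the middle summand of its algebra. Let $\cC_g$ be the dg category of finite-dimensional, homotopically projective, left differential $\cA_g$-modules. Gradings are regarded as additional structure.

A bordered handlebody $U$ gives an object $\CFD(U)$ of $\cC_g$. An arced cobordism gives a bimodule $\CFDA$, and gluing corresponds to tensor product. The bar complex of $\cA_g$ has a finite model \cite[\S5]{LOT3}, so we may represent each such bimodule by a finite-dimensional, homotopically projective dg bimodule. Tensoring with it is a dg functor, written by juxtaposition. Morphisms out of it in the derived category are represented by bimodule maps, hence by strict natural transformations.

\subsubsection{Gradings}
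The algebra is graded by a central extension $G$ of $H_1(F_g;\Z)$ by an infinite cyclic group $\langle\lambda\rangle$. A map of modules or bimodules is \emph{graded} if it covers an isomorphism of grading sets. A \emph{handlebody module} $P$ is an object with a graded equivalence to some $\CFD(U)$. Its grading set $\Gamma_P$ is a transitive $G$-set, and the stabilizers project isomorphically onto
\[
\cK_P=\ker\bigl(H_1(F_g;\Z)\to H_1(U;\Z)\bigr).
\]
The bimodule of a mapping class $\varphi$ is graded by $G$, with the right action twisted by an automorphism covering $\varphi_*$. There is a homomorphism $\pi\colon G\to\Z/2$ with $\pi(\lambda)=1$ that kills the stabilizers of all the sets $\Gamma_P$ \cite{Pet}.

The complex $\Hom(P,P')$ is graded by $(\Gamma_P\times\Gamma_{P'})/G$. By \cite[Theorem 1 and \S6]{LOT3} it is equivalent to $\CF(-U\cup U')$, and the $\lambda$-orbits correspond to spin$^c$ structures with their relative Maslov gradings. In a free orbit we count degrees so that the differential has degree $+1$.

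\subsubsection{Boundary sums}
Let $e\in\cA_{g+g'}$ be the sum of the idempotents that occupy $g$ matched pairs in the first block and $g'$ in the second. Strands only move upward, so $e\cA_{g+g'}e=\cA_g\otimes\cA_{g'}$. Let $P\bs P'$ be the module induced from $P\otimes P'$. Then
\begin{equation}\label{eq:kunneth}
\Hom(P_0\bs P_0',\,P_1\bs P_1')=\Hom(P_0,P_1)\otimes\Hom(P_0',P_1').
\end{equation}
This operation computes the type $D$ invariant of a boundary sum of Heegaard diagrams formed in the region of the base point; compare \cite[\S2.2]{HL}. In particular, for handlebody modules $P$ and $P'$, either of which may be omitted, the functor $P\bs(-)\bs P'$ is given by the bimodule of an arced cobordism. We call these bimodules and the bimodules of mapping classes \emph{elementary}. Their grading sets are transitive under the left action.

\subsubsection{Solid tori}
We use the notation of \cite{ATZ} for the torus algebra $\cA_1$: its chords are $\rho_{ij}$ for $1\le i<j\le4$, and $\rho_{ij}\rho_{jk}=\rho_{ik}$ are their only nonzero products. The solid tori of framings $\infty$, $-1$, and $0$ have type $D$ structures
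\[
T_0\colon\ r\mapsto\rho_{24}r,\qquad
T_1\colon\ a\mapsto(\rho_{12}+\rho_{34})b,\qquad
T_\times\colon\ n\mapsto\rho_{13}n.
\]
The generator $\phi$ of $H\Hom(T_0,T_1)=\F$ satisfies $\Cone(\phi)\simeq T_\times$ \cite[\S11.2]{LOT1}. We take $\phi$ to be homogeneous. The complex $\End(T_0)$ has zero differential and basis $1,X$, where $X(r)=\rho_{24}r$. We also write $X$ for the endomorphism $n\mapsto\rho_{13}n$ of $T_\times$.

\subsubsection{The Auroux--Zarev bimodule and the involution}\label{sec:AZ}
Let $Z$ be $\CFDD$ of the identity, regarded as an ordinary $\cA_g$-bimodule. This is the bimodule of the Auroux--Zarev piece \cite[\S2.4]{HL}. It is invertible up to homotopy, and is graded by $G$ with the right action twisted by an automorphism. Together with the pairing theorem, the conjugation symmetries \cite[Theorems 3 and 9]{LOT3} give graded equivalences
\begin{equation}\label{eq:conj}
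ZP\simeq P,\qquad ZN\simeq NZ,\qquad Z^2\simeq\CFDA(\tau_\partial).
\end{equation}
Here $P$ is a handlebody module, $N$ is elementary, and $\tau_\partial$ is a boundary Dehn twist.

If $\psi\colon ZP\to P$ and $\psi'\colon ZP'\to P'$ are graded equivalences, then
\begin{equation}\label{eq:iota}
f\mapsto\psi'\circ Z(f)\circ\psi^{-1}
\end{equation}
is the involution $\iota$ on $H\Hom(P,P')=\HF(-U\cup U')$ \cite[\S8]{HL}. Since $\iota^{-1}=\iota$ on homology, the same holds with $Z^{-1}$ in place of $Z$.

The endomorphism complex of $Z$ is spanned by idempotents and a nilpotent differential ideal. Its part in the $\lambda$-orbit of the identity is the diagonal subalgebra of \cite[\S3]{LOT4}. In our convention, every basis element of that subalgebra other than an idempotent has positive degree.

\subsubsection{The bypass triangle}\label{sec:bypass}
Zarev \cite{Zar1,Zar2} extends the modules, their gradings, and the pairing theorem to bordered sutured manifolds. The parametrized part of the boundary may be disconnected, in which case the algebra is a tensor product. A bordered manifold is the special case in which the sutured part of the boundary is a disk containing one arc. An arced cobordism, with a neighborhood of its arc deleted, is the special case in which the sutured part is an annulus with two arcs running from end to end.

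A disk with six boundary points has three dividing sets that consist of three parallel chords. Each defines a bordered sutured ball, called a cap. The modules of the three caps form an exact triangle: there are unique nontrivial maps joining them in cyclic order, and each module is the cone of the map between the other two \cite{EVZ}. This is the bordered form of Honda's bypass triangle. The grading sets of the caps are free and transitive, and the maps are graded.

\subsection{Handlebodies}
Call a pair of handlebody modules \emph{simple} if $-U\cup U'\cong\#^kS^1\times S^2$ for some $k\ge0$.

\begin{lemma}\label{lem:exterior}
Each $\zeta\in H_1(F_g;\F)$ acts on every handlebody module $P$ by an endomorphism $\zeta_P$ of degree one, natural up to homotopy.
\begin{enumerate}
\item[(a)] These induce an algebra isomorphism $\Lambda^*H_1(U;\F)\cong H\End(P)$.
\item[(b)] For a simple pair, $H\Hom(P,P')$ is free of rank one over $\Lambda^*H_1(-U\cup U';\F)$, on a homogeneous generator $\Theta$. It is supported in one free $\lambda$-orbit.
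\end{enumerate}
\end{lemma}

\begin{proof}
By Poincar\'e duality, regard $\zeta$ as a homomorphism $G\to\F$. Then $\partial_\zeta a=\zeta(\gr a)\,a$ is a derivation of $\cA_g$. It defines a Hochschild class, and hence a natural endomorphism. On a type $D$ structure this endomorphism is $(\partial_\zeta\otimes1)\delta^1$.

Let $N$ be the bimodule of a mapping class $\varphi$. The same formula defines an operator on $N$ that satisfies the Leibniz rule for $\partial_{\varphi_*\zeta}$ on the left and for $\partial_\zeta$ on the right. Thus $N(\zeta_P)\simeq(\varphi_*\zeta)_{NP}$, and we may change the parametrization.

Heegaard splittings of $\#^kS^1\times S^2$ are standard \cite{Wal}, so we may assume that $P=T_0^{\natural g}$ and $P'=T_0^{\natural k}\bs T_1^{\natural(g-k)}$. On $T_0$, the class $\zeta$ acts as $X$ times its intersection number with the meridian. Now \eqref{eq:kunneth} gives (a), and shows that $H\Hom(P,P')$ is cyclic of dimension $2^k$. By naturality the action factors through $H_1(-U\cup U';\F)$, which gives freeness. The orbit is that of the torsion spin$^c$ structure.
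\end{proof}

We call this orbit \emph{distinguished}, and normalize degrees in it by $\deg\Theta=0$. The next lemma extends the rigidity results of \cite[\S4]{HL} to boundary sums.

\begin{lemma}\label{lem:rigid}
A graded self-equivalence of a handlebody module or of an elementary bimodule is homotopic to the identity.
\end{lemma}

\begin{proof}
The only homogeneous unit of an exterior algebra over $\F$ is $1$, which settles handlebodies. Let $N$ be elementary. By invertibility or by \eqref{eq:kunneth}, $H\End(N)$ is the tensor product of $H\End(Z)$ with an exterior algebra on generators of degree one. A homogeneous unit has a nonzero idempotent part, so it has the degree of the identity. Since $H_1(F_g)$ injects into the first homology of the cobordism, its $H\End(Z)$-components lie in the diagonal subalgebra. Both factors are then nonnegatively graded, with only idempotents in degree zero. So the unit is $1$.
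\end{proof}

Composition with a graded map preserves homogeneity. For general compositions we use the following criterion.

\begin{lemma}\label{lem:homogeneous}
Let $P_0,P_1,P_2$ be pairwise simple, with kernels $\cK_0,\cK_1,\cK_2$, and put $\cK'=\cK_1\cap\cK_0+\cK_1\cap\cK_2$. Let $f\colon P_0\to P_1$ and $f'\colon P_1\to P_2$ be homogeneous, with degrees in the distinguished orbits.
\begin{enumerate}
\item[(a)] If $\cK_1\cap(\cK_0+\cK_2)=\cK'$, then the component of $f'f$ in the distinguished orbit is homogeneous, of degree $\deg f+\deg f'$ plus a constant depending only on the triple.
\item[(b)] If $\cK_1=\cK'$ and $\Theta\Theta=\Theta$, then $f'f$ lies in the distinguished orbit and has degree $\deg f+\deg f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the two degrees as $[x_0,x_1]$ and $[x_1,x_2]$. Then $f'f$ is supported in the set of degrees $[x_0,kx_2]$ with $k\in\mathrm{Stab}(x_1)$. If such a $k$ projects into $\cK_0$, then $kx_0\in\lambda^{\Z}x_0$, and so $kx_0=x_0$ because the orbit of $[x_0,x_1]$ is free. The same holds for $\cK_2$ and $x_2$. Hence $[x_0,kx_2]$ depends only on the class of $k$ in $\cK_1/\cK'$. Its $\lambda$-orbit determines the class of $k$ modulo $\cK_0+\cK_2$.

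So the set meets each orbit at most once in case (a), and is a single point in case (b). Shifting either degree by $\lambda$ shifts the set by $\lambda$. In case (b), the equation $\Theta\Theta=\Theta$ locates the point.
\end{proof}

\section{The second-order invariant}\label{sec:invariant}

\subsection{Trivializing the boundary twist}
For a map $\kappa\colon SN\to NS$, let $\kappa^{(k)}\colon S^kN\to NS^k$ denote its $k$-fold iterate.

\begin{proposition}\label{prop:nu}
For one choice of $S\in\{Z,Z^{-1}\}$, the same in every genus, there are closed graded bimodule maps $\nu\colon S^2\to\mathrm{Id}$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\nu_P\colon S^2P\to P$ is an equivalence for every handlebody module $P$.
\item[(b)] If $N$ is elementary and $\kappa\colon SN\to NS$ is a graded equivalence, then $\nu N\simeq N\nu\circ\kappa^{(2)}$.
\end{enumerate}
\end{proposition}

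\begin{proof}
Consider an annulus with two vertical sutures $s_1,s_2$. Fix once and for all an arc that spirals upward a little more than once around the annulus and crosses $s_1,s_2,s_1$ in turn. A neighborhood $\Delta$ of the arc contains three parallel chords $b_it_i$, with $b_i$ below $t_i$. Outside $\Delta$, the suture $s_1$ joins $t_1$ to $b_3$. The other two dividing sets on $\Delta$ have the following effect.
\begin{itemize}
\item The chords $b_1t_3$, $t_1t_2$, $b_2b_3$ change the sutures by one Dehn twist about the core.
\item The chords $t_1b_3$, $b_1b_2$, $t_2t_3$ give the core circle and one boundary-parallel arc at each end.
\end{itemize}
The bypass triangle contains a map, in one direction or the other, between the original cap and the first of these. Its cone is the second. Twist the sutures outside $\Delta$, if necessary, so that the target of this map gives the untwisted annulus.

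For an arced cobordism $W$, let $\check W$ be the bordered sutured manifold obtained by using this annulus and making $\Delta$ a third parametrized boundary component. Pairing the module of $\check W$ with the map of caps gives a graded map $\nu(W)$ into $\CFDA(W)$. For the identity cobordism $\mathbb I$, its source is $\CFDA(\tau_\partial^{\pm1})$, with a sign that depends only on the annulus. By \eqref{eq:conj} this is $S^2$ for one choice of $S$. Put $\nu=\nu(\mathbb I)$.

The cone of $\nu_P$ is the invariant of the handlebody $U$ whose sutured disk contains one arc and two concentric circles. This is a boundary sum of $U$ with a ball that has three parallel sutures. A Heegaard diagram for that ball is a pair of pants with an $\alpha$-circle and a $\beta$-circle parallel to different boundary components. The two circles are disjoint, so the boundary sum has no generators. This proves (a).

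Sliding $\Delta$ toward either end of the annulus gives $\check{\mathbb I}\cup W\cong\check W\cong W\cup\check{\mathbb I}$. By the pairing theorem, both $\nu N$ and $N\nu$ are therefore identified with $\nu(W)$, up to homotopy and graded equivalences of source and target. So $b\circ\nu N\simeq N\nu\circ a$ for graded equivalences $a\colon S^2N\to NS^2$ and $b\colon N\to N$. Since $S$ is invertible, Lemma \ref{lem:rigid} gives $a\simeq\kappa^{(2)}$ and $b\simeq\mathrm{id}$.
\end{proof}

\subsection{Equivariant modules}
A morphism of \emph{weight} $k\in\{0,1,2\}$ from $P$ to $P'$ is an element of $\Hom(S^kP,P')$. If $f'$ has weight $i$, define $f'f=f'\circ S^i(f)$, and discard products of weight greater than two. This product is associative. The weight two morphisms $\nu_P$ commute with everything: with weight zero by naturality, and with positive weight by truncation.

An \emph{equivariant module} $\bP=(P,\psi,h)$ consists of an object $P\in\cC_g$, an equivalence $\psi\colon SP\to P$, and a weight two endomorphism $h$ with
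\[
dh=\psi^2+\nu.
\]
Thus $\delta=\psi+h$ satisfies $d\delta+\delta^2=\nu$. Define
\[
\cE(\bP,\bP')=\bigoplus_{k=0}^2\Hom(S^kP,P'),\qquad \bd f=df+\delta'f+f\delta .
\]
Then $\bd^2f=\nu f+f\nu=0$, and we obtain a dg category $\cE$. It contains cones and, more generally, one-sided twisted complexes: add the parts of the connecting morphisms of weights $0$, $1$, and $2$ to the differential, to $\psi$, and to $h$. A closed morphism whose weight zero part is an equivalence induces quasi-isomorphisms on all morphism complexes, by the weight filtration. It is therefore an equivalence in $\cE$.

Since $\bd\psi=0$, the formula $Qf=f\psi$ makes $\cE(\bP,\bP')$ a complex of $R$-modules. If $f$ is closed and $f_1$ is its weight one part, then $\psi'f+f\psi=\bd f_1$. So composition is $R$-bilinear on homology.

\begin{lemma}\label{lem:free}
Let $i_0\colon(C,\partial)\to\Hom(P,P')$ be a quasi-isomorphism. There are a differential $\partial+Q\partial_1+Q^2\partial_2$ on $C\otimes R$ and an $R$-linear chain map $C\otimes R\to\cE(\bP,\bP')$ lifting $i_0$. This map is a quasi-isomorphism on the graded pieces of the weight filtration. On homology, $\partial_1f=f+\psi'\circ S(f)\circ\psi^{-1}$. If $\bP'$ has a finite filtration and $i_0$ is a filtered quasi-isomorphism, all the maps can be chosen filtered.
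\end{lemma}

\begin{proof}
Each map $Q^ki_0\colon C\to\Hom(S^kP,P')$ is a quasi-isomorphism. Suppose that the differential $\partial'$ and the map $i$ have been constructed below weight $k$. Modulo higher weight, $\partial'^2=Q^ka$ and $\bd i+i\partial'=b$, where $a\in\End(C)$ and $b\colon C\to\Hom(S^kP,P')$. From $\bd^2=0$ we get $[\partial,a]=0$ and $db+b\partial=Q^ki_0a$. So $(a,b)$ is a cycle in the acyclic complex $\Hom(C,\Cone(Q^ki_0))$. A primitive $(\partial_k,i_k)$ supplies the next terms.

For $k=1$ we have $b(f)=\psi'i_0(f)+i_0(f)\psi$, which gives the formula for $\partial_1$. In the filtered case the complex of filtered maps into the cone is acyclic, and the same argument applies.
\end{proof}

Call $(\bP,\bP')$ \emph{unobstructed} if $H\cE(\bP,\bP')\to H\Hom(P,P')$ is onto. In that case the weight filtration shows that lifts of a basis of $H\Hom(P,P')$ form an $R$-basis of $H\cE(\bP,\bP')$.

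For a cycle $\xi\in\End(P)$, define the \emph{twist} $\bP[\xi]=(P,\psi,h+\xi\nu)$.

\begin{lemma}\label{lem:twist}
Let $\xi$ and $\xi'$ be closed endomorphisms of $P$ and $P'$.
\begin{enumerate}
\item[(a)] If $f\mapsto\xi'f+f\xi$ vanishes on $H\Hom(P,P')$, then $\cE(\bP[\xi],\bP'[\xi'])\cong\cE(\bP,\bP')$ by an $R$-linear isomorphism that is the identity modulo weight two.
\item[(b)] If an equivalence $\bP\to\bP'$ has weight zero part $e$ with $e\xi\simeq\xi'e$, then $\bP[\xi]\simeq\bP'[\xi']$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the two differentials differ by a chain map from weight zero to weight two that vanishes on homology. It has a null-homotopy $u$, and $1+u$ is the isomorphism. In (b), add $t\nu$ to the equivalence, where $dt=e\xi+\xi'e$.
\end{proof}

\subsection{Standard structures}
Let $P$ be a handlebody module, and choose a graded equivalence $\psi\colon SP\to P$. Both $\psi^2$ and $\nu_P$ are graded equivalences. By Lemma \ref{lem:rigid} they are homotopic, and in particular they have the same degree. Choose a homotopy $h$ of degree one less. We call such a $\bP=(P,\psi,h)$ \emph{standard}.

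Let $\bP$ and $\bP'$ be standard. Identify the grading sets of $S^kP$ and $S^kP'$ with $\Gamma_P$ and $\Gamma_{P'}$ through $\psi^k$ and $\psi'^k$. Then $S$ permutes the degrees of morphisms by a $\lambda$-equivariant bijection $\jmath$, which preserves the support of the homology.

Suppose that the pair is simple. Then $\jmath$ acts on the distinguished orbit by a translation that preserves a nonempty finite set, so it acts trivially there. Hence the part of $\cE(\bP,\bP')$ over the distinguished orbit is a direct summand, with acyclic complement. We grade this summand by the \emph{total degree}, the sum of the degree and the weight. Both $\bd$ and $Q$ have total degree one. Lemma \ref{lem:homogeneous} holds for compositions in $\cE$, since $S$ preserves the degrees involved.

\begin{lemma}\label{lem:theta}
Let $(\bP,\bP')$ be a simple pair of standard modules. The subcomplex of $\cE(\bP,\bP')$ of weight at least $k$ has homology only in total degrees at least $k$. Every homogeneous cycle representing $\Theta$ lifts to a cycle of total degree zero, and the class $\bTheta$ of the lift is unique. In particular, any two standard modules for the same bordered handlebody are equivalent.
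\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:exterior}, and it implies uniqueness. The weight one obstruction to lifting is $Q(1+\iota)\Theta$, which vanishes because $\Theta$ is the only nonzero class of its degree. The weight two obstruction has total degree one, so it vanishes by the first claim. For the last statement, lift a graded equivalence.
\end{proof}

\begin{lemma}\label{lem:functor}
An elementary bimodule $N$ induces a dg functor $\bN$ on equivariant modules that preserves weights, commutes with $Q$, and equals $N$ in weight zero. It preserves standard modules and homogeneity, and $\bN(\bP[\xi])\simeq(\bN\bP)[N\xi]$.
\end{lemma}

\begin{proof}
Choose a graded equivalence $\kappa\colon SN\to NS$ by \eqref{eq:conj}. For $f$ of weight $k$, put $\bN f=N(f)\circ\kappa^{(k)}$. This preserves products because $\kappa$ is natural. Proposition \ref{prop:nu}(b) gives a homogeneous bimodule map $\eta\colon S^2N\to N$ with $d\eta=\nu N+\bN\nu$. Set
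\[
\bN\bP=(NP,\ \bN\psi,\ \bN h+\eta_P).
\]
This is an equivariant module. Since $\eta$ is natural and has weight two, it commutes with every $\bN f$, so $\bN$ commutes with $\bd$.

Homogeneity is preserved because $\kappa$ and $\eta$ are graded and the grading set of $N$ is transitive under the left action. Finally, the weight two terms of the two twisted modules differ by the boundary of $N(\xi)\eta$, so $1+N(\xi)\eta$ is an equivalence between them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:invariant}}
Choose a Heegaard splitting $Y=-U\cup U'$ of genus $g\ge1$, a parametrization of the Heegaard surface by $F_g$, and standard modules $\bP,\bP'$ for $U,U'$. Define
\[
\HFS(Y)=H\cE(\bP,\bP').
\]
Lemma \ref{lem:free} and \eqref{eq:iota} give a complex of the stated form. By Lemma \ref{lem:theta}, the $R$-module does not depend on the standard modules.

A change of parametrization is realized by the bimodule $N$ of a mapping class. Since $N$ is invertible, $\bN$ is a quasi-isomorphism on the weight zero piece. It commutes with $Q$, so it is a quasi-isomorphism on every weight-graded piece, and hence on $\cE(\bP,\bP')$.

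A stabilization replaces $(P,P')$ by $(P\bs T_0,P'\bs T_1)$. Let $N=(-)\bs T_0$. The pair $(P'\bs T_0,P'\bs T_1)$ is simple, with $\Theta=1\otimes\phi$. Choose a cycle representing $\bTheta$ for this pair. The chain map $f\mapsto\bTheta\,\bN(f)$ is $R$-linear and respects the weight filtration. In weight zero it is $f\mapsto f\otimes\phi$, which is a quasi-isomorphism by \eqref{eq:kunneth}. So it is a quasi-isomorphism. The Reidemeister--Singer theorem completes the proof. \qed

\section{Explicit computation of the endomorphism algebra}\label{sec:computation}

\begin{proposition}\label{prop:algebra}
Every simple pair $(\bP,\bP')$ of standard modules is unobstructed, and $H\cE(\bP,\bP')$ is generated by $\bTheta$ over $A=H\cE(\bP,\bP)$. Every element $x\in A^1$ of total degree one satisfies $x^2=Qx$. If $x_1,\dots,x_g\in A^1$ lift a basis of $H_1(U;\F)$, then
\[
A\cong R[x_1,\dots,x_g]/(x_i^2+Qx_i).
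\]
\end{proposition}

We first treat the solid torus $T_0$, and then transport the result by Lemma \ref{lem:functor}. Let $\bT_0,\bT_1,\bT_\times$ be standard modules for the three solid tori.

\subsection{The solid torus}
Let $A=H\cE(\bT_0,\bT_0)$. By Lemma \ref{lem:theta}, $H\cE(\bT_0,\bT_1)$ is free of rank one over $R$. It is an $A$-module, so $Q^2\ne0$ in $A$.

We claim that $X$ lifts to a class $x\in A^1$. The weight one obstruction vanishes because $\iota X=X$. The weight two obstruction has total degree two, so it is a multiple of $Q^2$. If it were nonzero, $Q^2$ would be a boundary. This proves the claim, and $A$ has $R$-basis $1,x$.

Next we compute $x^2$ modulo $Q^2$. Modulo weight two, the dg algebra $\cE(\bT_0,\bT_0)$ is the square-zero extension of $\End(T_0)$ by the bimodule $\Hom(ST_0,T_0)$, with its differential twisted by $\psi$. Up to quasi-isomorphism it depends only on the quasi-isomorphism type of this bimodule and the class of $\psi$. If $S=Z$, the bimodule is $\Hom(ZT_0,T_0)$. If $S=Z^{-1}$, applying $Z$ identifies it with $\Hom(T_0,ZT_0)$. We check both cases.

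The type $D$ structure $ZT_0$ has five generators $[\iota_1],[12],[14],[24],[34]$. Its structure map \cite[\S7]{HL}, also recorded in \cite[\S2.4.2]{ATZ}, is
\begin{gather*}
[\iota_1]\mapsto[24]+\rho_{12}[12]+\rho_{14}[14]+\rho_{34}[34],\\
{}[12]\mapsto[14],\qquad [24]\mapsto\rho_{12}[14],\qquad [34]\mapsto\rho_{23}[24].
\end{gather*}
The map $Z(X)$ is right multiplication by $\rho_{24}$, so it sends $[\iota_1]\mapsto[24]$ and $[12]\mapsto[14]$. Define $\psi$ and $t$ as follows, with unlisted generators sent to zero:
\[
\begin{array}{l|l|l}
 & \psi & t\\ \hline
ZT_0\to T_0 & [34]\mapsto r,\quad [24]\mapsto\rho_{34}r & [24]\mapsto\rho_{34}r\\[2pt]
T_0\to ZT_0 & r\mapsto[34]+\rho_{23}[\iota_1] & r\mapsto\rho_{23}[\iota_1]
\end{array}
\]
The two maps $\psi$ are closed, and their composite is the identity of $T_0$. Since $ZT_0\simeq T_0$, they are equivalences. Each is a sum of two homogeneous terms that are not closed separately, so each is homogeneous. They therefore represent the graded equivalences.

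In the first row, $X\psi$ is $[34]\mapsto\rho_{24}r$ and $\psi X$ is $[\iota_1]\mapsto\rho_{34}r$. One finds
\[
dt=X\psi+\psi X,\qquad Xt=0,\qquad tX=\psi X.
\]
In the second row, $X\psi$ is $r\mapsto\rho_{23}[24]$ and $\psi X$ is $r\mapsto\rho_{24}[34]$. One finds
\[
dt=X\psi+\psi X,\qquad Xt=X\psi,\qquad tX=0.
\]
In both cases $X+t$ is a closed lift of $X$, and its square is homologous to $Q(X+t)$. All lifts of $X$ to the commutative algebra $A/Q^2$ have the same square. Hence $x^2+Qx$ is a multiple of $Q^2$, and by degree it is $0$ or $Q^2$.

Finally, $x$ acts on $H\cE(\bT_0,\bT_1)\cong R$ as $0$ or as $Q$, by degree. So $x^2+Qx$ acts as zero, and therefore $x^2=Qx$.

\subsection{Proof of Proposition \ref{prop:algebra}}
Let $\zeta\in H_1(U;\F)$ be nonzero. Write $U$ as a boundary sum of solid tori, one of which has a core representing $\zeta$. Then a composite of elementary bimodules carries $T_0$ to $P$ and $X$ to $\zeta_P$. By Lemmas \ref{lem:theta} and \ref{lem:functor}, $\zeta$ has a lift $x\in A^1$ with $x^2=Qx$.

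Products of such lifts with $\bTheta$ lift a spanning set of $H\Hom(P,P')$, by Lemma \ref{lem:exterior}. This proves the first sentence of the proposition. It follows that $A^1$ is an extension of $H_1(U;\F)$ by $\F Q$. The elements $Q$ and $x+Q$ also satisfy the quadratic relation, so all of $A^1$ does. Applying the relation to $x+y$ gives $xy=yx$. Thus $A$ is a quotient of the stated ring, and both are free of rank $2^g$ over $R$. \qed

\section{The spectral sequence}\label{sec:ss}

\subsection{Construction of the filtered complex}
Let $D$ be a connected diagram on a sphere, with $n\ge1$ crossings and $2n$ edges. Choose a small disk around each crossing. Push the part of $L$ inside these disks into the lower ball, and the rest into the upper ball. The sphere lifts to a Heegaard surface of genus $g=2n-1$. For $v\in\{0,1,\times\}^n$, let $D_v$ be the diagram in which the $i$th crossing is resolved according to $v_i$, or kept if $v_i=\times$. Then $\Sigma(D_v)=-U_+\cup U_v$, where $U_+$ does not depend on $v$.

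In the $i$th disk, take the triangle spanned by three of the four branch points, including both ends of the overstrand. A neighborhood of it lifts to a punctured torus. Its sides lift to three curves that meet pairwise once, and these are meridians of $U_v$ for the three values of $v_i$. A complete system of meridians is obtained by adding one lift of the boundary of each of the first $n-1$ disks. So we can parametrize the surface in such a way that $U_v$ has the module
\[
P_v=T_{v_1}\bs\cdots\bs T_{v_n}\bs T_0^{\natural(n-1)}.
\]
This requirement decides which resolution of a crossing is called $0$. Since $T_0\to T_1\to T_\times$ is the surgery triangle, the rule is that of \cite{OS,LOT5}: it is Khovanov's rule for the mirror $\overline D$.

Choose standard modules $\bP_+$ for $U_+$ and $\bP_v$ for $U_v$. For $0\le k\le n$ put
\[
B_k=T_\times^{\natural k}\bs\Cone(\phi)^{\natural(n-k)}\bs T_0^{\natural(n-1)}.
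\]
This is the total module of a commutative cube with vertices $P_v$, $v\in\{\times\}^k\times\{0,1\}^{n-k}$, and edges induced by $\phi$.

\begin{lemma}\label{lem:cube}
The cube $B_k$ lifts to a twisted complex $\bB_k$ in $\cE$ whose vertices are the $\bP_v$ and whose edges represent $\bTheta$.
\end{lemma}

\begin{proof}
We need morphisms $\delta_{vu}\in\cE(\bP_v,\bP_u)$ for $v<u$, with the prescribed weight zero parts, such that
\[
\bd\delta_{vu}=\sum_{v<w<u}\delta_{wu}\delta_{vw}.
\]
We construct $\delta_{vu}$ of total degree $1-\ell$ by induction on $\ell=|u-v|$. For $\ell=1$, use Lemma \ref{lem:theta}.

Let $\ell\ge2$. For $v<w<u$, each coordinate of $w$ agrees with that of $v$ or that of $u$, so Lemma \ref{lem:homogeneous}(b) applies. The right side is therefore a cycle of total degree $2-\ell\le0$. It has positive weight because the cube $B_k$ commutes. By Lemma \ref{lem:theta}, it has a primitive of positive weight.
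\end{proof}

Our filtered complex is
\begin{equation}\label{eq:complex}
\cE(\bP_+,\bB_0)=\bigoplus_{v\in\{0,1\}^n}\cE(\bP_+,\bP_v),
\end{equation}
filtered by $|v|=\sum v_i$.

\subsection{Identification of the limit}
Let $X_i$ denote the endomorphism $X$ of a factor $T_\times$ in position $i$.

\begin{lemma}\label{lem:triangle}
There is a constant $c\in\F$ such that $\Cone(\bTheta\colon\bT_0\to\bT_1)\simeq\bT_\times[cX]$.
\end{lemma}

\begin{proof}
The homomorphism $\pi$ gives $\Z/2$-gradings on $\cA_1$ and on the solid tori. In genus one, $G$ is generated by $\lambda$ and the stabilizers of $T_0$ and $T_1$. Since $ST_j\simeq T_j$, the automorphism of $G$ that defines the grading of $S$ takes stabilizers to stabilizers, and so it preserves $\pi$. Thus $S$ is $\Z/2$-graded as well, and every homogeneous map has a parity.

Normalize $S$ so that $\psi$ is even on $T_0$. It is then even on $T_1$ and $T_\times$, because the nonzero class of maps from $T_0$ to either module commutes with $\psi$. It follows that $\nu$ is even and that each $h$ is odd. The cone of a cycle of total degree zero is again $\Z/2$-graded, with $\psi$ even and $h$ odd.

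The ring $H\End(T_\times)=\F[X]/(X^2)$ is local, and $X$ is odd. So there is an equivalence $e\colon\Cone(\phi)\to T_\times$ of pure parity, which we may assume is even. The even equivalences $e\psi$ and $\psi e$ are homotopic, by an odd map $e_1$ of weight one. Then $\bd(e+e_1)$ is an odd cycle of weight two, so it is homologous to $cX\nu e$ for some $c$. Adding a weight two term to $e+e_1$ gives the required equivalence.
\end{proof}

The twist by $cX$ plays the role of the $Q^2$ error in Lin's triangle. We will not need the value of $c$.

\begin{lemma}\label{lem:collapse}
For $0\le k<n$ there is an equivalence $\bB_k\to\bB_{k+1}[cX_{k+1}]$ whose weight zero part is the map $e_k$ given by $e\colon\Cone(\phi)\to T_\times$ in position $k+1$.
\end{lemma}

\begin{proof}
Regard both sides as twisted complexes over the cube $\{0,1\}^{n-k-1}$ of the remaining coordinates, and omit the first $k$ coordinates from the notation. The vertices of the source are the cones $\bC_w$ of $\bTheta\colon\bP_{0w}\to\bP_{1w}$. The vertices of the target are $\bP_{\times u}[cX_{k+1}]$.

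Apply Lemma \ref{lem:functor} to the elementary bimodule that inserts its argument in position $k+1$ among the solid tori prescribed by $w$. By Lemma \ref{lem:theta}, the functor carries $\bT_j$ to $\bP_{jw}$ and $\bTheta$ to $\bTheta$, up to equivalence. So Lemma \ref{lem:triangle} gives $\bC_w\simeq\bP_{\times w}[cX_{k+1}]$. By \eqref{eq:kunneth}, $X_{k+1}$ commutes with all maps $P_{\times w}\to P_{\times u}$. Hence every pair $(\bC_w,\bP_{\times u}[cX_{k+1}])$ is unobstructed, by Lemma \ref{lem:twist}(a) and Proposition \ref{prop:algebra}.

Let
\[
\cG=\bigoplus_{w\le u}\cE(\bC_w,\bP_{\times u}[cX_{k+1}])
\]
be the complex of filtered morphisms, and let $\cG_0$ be its weight zero quotient. We must lift the cycle $e_k\in\cG_0$ to $\cG$. Filter both complexes by the length $|u-w|$. By the previous paragraph, $E^1(\cG)$ is a bounded complex of free $R$-modules, and $E^1(\cG)/Q=E^1(\cG_0)$.

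By \eqref{eq:kunneth}, $E^1(\cG_0)$ is the tensor product of a vector space with $n-k-1$ copies of the two-term complex
\[
H\End(T_0)\oplus H\End(T_1)\longrightarrow H\Hom(T_0,T_1),\qquad (f,f')\mapsto\phi f+f'\phi .
\]
This map is onto, so $E^1(\cG_0)$ has homology only in length zero. Since $R$ is local, $E^1(\cG)$ is then the sum of a contractible complex and a free module in length zero. Both spectral sequences therefore degenerate at $E^2$, and $H\cG\to H\cG_0$ is onto. Thus $e_k$ lifts. The lift is an equivalence because $e_k$ is.
\end{proof}

We use the standard description of $H_1(\Sigma(L);\F)$ as the space of even subsets of the set of components of $L$. The lift of an arc with ends on $L$ corresponds to the sum of the two components containing its ends.

\begin{proposition}\label{prop:limit}
The complex \eqref{eq:complex} has homology $\HFS(\Sigma(L))$. Its quotients by weight at least two and by weight at least one have homology $\HFI(\Sigma(L))$ and $\HF(\Sigma(L))$.
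\end{proposition}

\begin{proof}
The map $e_k$ commutes with $X_1,\dots,X_k$. By Lemma \ref{lem:collapse} and Lemma \ref{lem:twist}(b),
\[
\bB_0\simeq\bP_{\times\cdots\times}\bigl[c(X_1+\cdots+X_n)\bigr].
\]
By Lemma \ref{lem:exterior}, $X_i$ is the action of the lift of an arc that joins the two strands of the $i$th crossing. The action of $H_1(F_g;\F)$ on $H\Hom(P_+,P_{\times\cdots\times})$ factors through the first homology of each handlebody, by naturality, and hence through $H_1(\Sigma(L);\F)$.

In that group a self-crossing contributes zero, and a crossing between two different components contributes their sum. Two different components cross an even number of times. So $X_1+\cdots+X_n$ acts as zero, and Lemma \ref{lem:twist}(a) removes the twist. All the maps used are $R$-linear and are quasi-isomorphisms on weight-graded pieces. The statements about the quotients follow from Lemma \ref{lem:free} and \eqref{eq:iota}.
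\end{proof}

\subsection{Identification of the first page with the Bar-Natan complex}
The first page of \eqref{eq:complex} is the cube with vertices $M_v=H\cE(\bP_+,\bP_v)$ and edges given by composition with $\bTheta$. Each homology class has two lifts to $A^1$, so the identification of $M_v$ with a Bar-Natan group is not canonical. Lin \cite{Lin} meets the same ambiguity as a choice of spin structure. We show that the lifts can be chosen consistently over the whole cube.

\begin{proposition}\label{prop:E1}
The first page is isomorphic to $\CBN^3(\overline D)$ as a complex of $R$-modules.
\end{proposition}

\begin{proof}
Put $A=H\cE(\bP_+,\bP_+)$ and $V=H_1(U_+;\F)$. Then $V$ is the space of even subsets of the set of edges of $D$. The kernel $J_v$ of $V\to H_1(\Sigma(D_v);\F)$ consists of the subsets that meet each circle of $D_v$ evenly. Write $\bTheta_v$ for the generator of $M_v$, and let $\widetilde J_v\subset A^1$ be its annihilator in degree one.

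By Proposition \ref{prop:algebra}, $A^1$ and $M_v^1$ are extensions of $V$ and $V/J_v$ by $\F Q$. So $\widetilde J_v$ projects isomorphically onto $J_v$. Comparing ranks gives $M_v=A/(\widetilde J_v)$. The edge maps are $A$-linear.

\emph{Step 1: the edge maps are homogeneous.} Let $v\to w$ be an edge, and let $\mu_v,\mu_w$ be the meridians that differ. Then $\cK_v=(\cK_v\cap\cK_w)\oplus\Z\mu_v$.

For a merge, a sphere separating the two circles has a lift that meets the core of the corresponding solid torus once. So $\cK_+\cap\cK_v\cong H_2(\Sigma(D_v);\Z)$ contains an element whose $\mu_v$-coefficient is $1$. For a split, the group
\[
H_1(\Sigma(D_w);\Z)/\mu_v=H_1(\Sigma(D_v);\Z)/\mu_w
\]
has smaller rank than $H_1(\Sigma(D_w);\Z)$. So no nonzero multiple of $\mu_v$ lies in $\cK_++\cK_w$. In both cases Lemma \ref{lem:homogeneous}(a) applies to $(P_+,P_v,P_w)$.

\emph{Step 2: the edge maps.} Modulo $Q$, an edge joins spaces of dimensions $2^k$ and $2^{k+1}$. Its cone computes $\HF$ of the double cover of a one-crossing diagram of the $(k+1)$-component unlink, which has dimension $2^k$. So the edge map has full rank.

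A merge is therefore onto. By homogeneity $\bTheta_v\mapsto\bTheta_w$, and hence $\widetilde J_v\subset\widetilde J_w$.

A split is injective modulo $Q$, hence injective, and so $\widetilde J_w\subset\widetilde J_v$. Let $\gamma\in J_v$ consist of one edge from each new circle, and let $\tilde\gamma\in\widetilde J_v$ be its lift. Modulo $Q$, the image has dimension $2^k$ and is killed by $\gamma$, so it equals $\gamma\wedge\Lambda^*(V/J_w)$. By homogeneity, $\bTheta_v\mapsto\bTheta_w(\tilde\gamma+\varepsilon Q)$ for some $\varepsilon\in\F$. Since $\tilde\gamma$ kills $\bTheta_v$,
\[
0=\bTheta_w(\tilde\gamma+\varepsilon Q)\tilde\gamma=(1+\varepsilon)Q\,\bTheta_w\tilde\gamma .
\]
Thus $\varepsilon=1$, and the split map is $\bTheta_v\mapsto\bTheta_w(\tilde\gamma+Q)$.

\emph{Step 3: a consistent choice of lifts.} We find a linear section $s\colon V\to A^1$ with $s(J_v)=\widetilde J_v$ for all $v$. Consider the medial graph, whose vertices are the edges of $D$ and whose edges are the $4n$ corners at the crossings. It is a connected plane graph, with one face for each crossing and one for each region of $D$. Its boundary map $\partial\colon C_1\to V$ is onto. A resolution of a crossing follows two opposite corners, and $J_v$ is spanned by the boundaries of the corners followed by $D_v$.

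For a corner $z$, choose $v$ such that $D_v$ follows $z$, and let $\ell(z)\in\widetilde J_v$ be the lift of $\partial z$. The possible $v$ form a face of the cube, and the spaces $\widetilde J_v$ are nested along its edges by Step 2. So $\ell(z)$ does not depend on $v$. Extend $\ell$ linearly to $C_1$.

We claim that the lifts of the corners around any face of the medial graph lie in a single $\widetilde J_v$. For a region, take the resolution that follows all corners with the checkerboard color of that region. For a crossing, take an edge $v\to w$ of the cube in that direction, and use the larger of $\widetilde J_v$ and $\widetilde J_w$. The sum of these lifts projects to $0\in V$, so it vanishes. Face boundaries span $\ker\partial$, so $\ell$ descends to the required section $s$.

\emph{Step 4: the isomorphism.} Let a set of edges act on $\CBN^3(\overline D)$ by the sum of the variables of the circles containing those edges. These operators commute with each other and with $d_{BN}$, and they satisfy $x^2=Qx$. Through $s$ and Proposition \ref{prop:algebra}, they make $\CBN^3(\overline D)$ a complex of $A$-modules.

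The group at $v$ is generated by $X_p$, because $(X_c+X_p)X_p=X_cX_p+QX_p$. It is killed by $s(J_v)$, and it has the same rank as $M_v$. So $\bTheta_v\mapsto X_p$ defines an isomorphism at each vertex. Bar-Natan's merge and split maps send $X_p$ to $X_p$ and to $(X_a+X_b+Q)X_p$. These agree with Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every link has a connected diagram with at least one crossing. The filtration on \eqref{eq:complex} is finite, so Propositions \ref{prop:limit} and \ref{prop:E1} give the spectral sequence.

For the refined statement, cancel the differential at each vertex of $\Hom(P_+,B_0)$. This gives a filtered quasi-isomorphism into it from a complex $C=\bigoplus_vH\Hom(P_+,P_v)$. Lemma \ref{lem:free} produces a filtered differential $d$ on $C\otimes R$ with the same first page as \eqref{eq:complex}. That page has the same dimension as $C\otimes R$, so $d$ strictly raises the filtration. Hence $C\otimes R$ is identified with $\CBN^3(\overline D)$, and the leading term of $d$ is $d_{BN}$. Proposition \ref{prop:limit} identifies the homology of $d$ and of its reductions.
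\end{proof}

\section{Examples}\label{sec:examples}

Recall that the reduced Bar-Natan complex of a knot over $\F[Q]$ has a minimal model $\Kh\otimes\F[Q]$. After inverting $Q$, its homology has rank one and lies in degree $h=0$.

\subsection{Khovanov thin knots}

\begin{proposition}
If $\Kh(K)$ is supported in a single value of $q-2h$, then the spectral sequence for the knot $K$ collapses at $E^2$, and $\dim\HFS(\Sigma(K))=\det K+2$.
\end{proposition}

\begin{proof}
Write $\det K=2r+1$. By thinness, the minimal model is the sum of $\F[Q]$ and $r$ copies of $\F[Q]\xrightarrow{Q}\F[Q]$. So $\dim\BN^3(\overline K)=3+2r$.

By \cite{OS}, $\Sigma(K)$ is an $L$-space. It has one self-conjugate spin$^c$ structure and $r$ conjugate pairs, and the complex $\cE$ splits accordingly. The bijection $\jmath$ permutes the degrees of the generators, so each summand has a total degree in which its generators of $\HF$ lie in degree zero. In the spectral sequence of the weight filtration, the only possible differential is therefore $Q(1+\iota)$. The self-conjugate structure contributes dimension $3$, and each pair contributes $2$.
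\end{proof}

\subsection{The torus knot $T_{3,7}$}
Let $\overline D$ be as in Theorem \ref{thm:sharp}. By \cite[\S5.2]{ATZ}, $\Kh(T_{3,7})$ has a basis $y_h$ in the following bigradings:
\[
\begin{array}{c|ccccccccc}
h&0&2&3&4&5&6&7&8&9\\ \hline
q&12&16&18&18&22&22&24&24&28
\end{array}
\]
The differential of the minimal model is thus forced to be
\[
y_2\mapsto Qy_3,\qquad y_4\mapsto Q^2y_5,\qquad y_6\mapsto Qy_7,\qquad y_8\mapsto Q^2y_9.
\]
Up to orientation, $\Sigma(L)$ is $\Sigma(2,3,7)$. Its $\HF$ has a basis $a,b,z$, in which $\iota$ exchanges $a$ and $b$ and fixes $z$. The Maslov parity of $z$ is opposite to that of $a$ and $b$ \cite[\S6.8]{HM}. We also use that $\dim\Kh(T_{3,5})=7$ and $\dim\HF(\Sigma(T_{3,5}))=1$; see \cite{Bal}.

The $0$-resolution of the last four crossings of $\overline D$ is a diagram of $T_{3,5}$, and its Khovanov complex is a quotient of that of $\overline D$. The following crossing count is of the kind used by Turner \cite{Tur}.

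\begin{lemma}\label{lem:face}
The induced map $\Kh(T_{3,7})\to\Kh(T_{3,5})$ is an isomorphism in degrees $h\le7$, and the target vanishes in higher degrees.
\end{lemma}

\begin{proof}
Let $\beta_k$ consist of the first $k$ letters of $(\sigma_1\sigma_2)^7$. Let $E_k$ be the closure of $\beta_k$ with its last crossing $1$-resolved. The kernel of the quotient map is filtered by the unnormalized complexes of $E_{11},\dots,E_{14}$, each shifted up by one.

The braid $\beta_{12}$ is the square of the full twist, which can be undone next to a cap. So each $E_k$ is an unlink, and its unnormalized homology lies in the degree equal to its number of negative crossings. In $E_k$, one of the three strands of $\beta_{k-1}$ is oriented against the other two, and all its crossings are negative. For $k\ge12$, every strand has at least seven crossings. In $\beta_{10}$, the only strand with fewer starts in the third position. In $E_{11}$ it continues the different strand that ends in the third position, so it is not the exceptional strand.

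Hence the kernel has homology only in degrees $h\ge8$, and the map is injective for $h\le7$. A count of dimensions finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $m\ge3$, and let $d'=d_{BN}+d_2'+\cdots$ be a differential on $\CBN^m(\overline D)$ that agrees with $d$ modulo $Q^2$. Cancel the contractible summands of $d_{BN}$. This leaves a filtered complex on the nine generators $y_h$, with $d'y_8=Q^2y_9$ and $d'y_9=0$.

Modulo $Q$, the face of the cube described above computes $\HF$ of the double cover of $T_{3,5}$, up to orientation. By Lemma \ref{lem:face}, projection to this face identifies the quotient of our complex by $\langle y_8,y_9\rangle$ with the seven-generator model of the face. So, modulo $Q$, this quotient has homology of dimension one. We can therefore cancel three more pairs of generators and keep $y_8$ and $y_9$. The result is a free complex on $y,y_8,y_9$ with
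\[
d'y=\gamma y+\alpha y_8+\beta y_9,\qquad d'y_8=Q^2y_9,\qquad d'y_9=0.
\]
Since $\dim\HF(\Sigma(L))=3$, the elements $\alpha,\beta,\gamma$ are divisible by $Q$. The coefficient of $Q$ in $d'$ is $1+\iota$. This map has square zero, so $Q^2$ divides $\gamma$.

We claim that $\alpha$ is $Q$ times a unit. Otherwise the image of $1+\iota$ would be spanned by $y_9$, so $y_9=a+b$. The homomorphism $\pi$ gives $\Hom(P_+,B_0)$ a $\Z/2$-grading that induces the Maslov parity on $\HF$. On the first page, both this grading and the parity of $q/2-h$ are reversed by the action of $V$ and by the edge maps. So they agree up to a constant. Five of the $y_h$ have even $q/2-h$, and $y_9$ is among the other four. By the Euler characteristic, the class $y_9$, which spans the last filtration level of $\HF$, has the parity of $z$. It is therefore not $a+b$, and the claim follows.

Now
\[
0=d'^2y=\gamma^2y+\gamma\alpha\,y_8+(\gamma\beta+Q^2\alpha)\,y_9.
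\]
From $\gamma\alpha=0$ we get $\gamma Q=0$, and hence $\gamma\beta=0$. Then $Q^2\alpha=0$, that is, $Q^3=0$. This rules out $m=4$.

For $m=3$ and $d'=d$, the image of the differential has $\F$-basis $dy$, $Q\,dy$, and $Q^2y_9$. So $\dim\HFS(\Sigma(L))=9-6=3$. The differential $Q(1+\iota)$ on $\HF(\Sigma(L))\otimes R$ has rank two, so its homology has dimension $5$.
\end{proof}

\end{document}
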